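\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,norelsize]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Multi-Armed Bandits in Constant Space]{Multi-Armed Bandits in Constant Space:\\ Optimal Regret from Self-Correcting Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic multi-armed bandit problem with $K$ arms and $T$ rounds for a player whose memory consists of a constant number of words. Liau, Song, Price, and Yang (2018) showed that such a player can come within a factor of $O(\log(1/\Delta)/\log\log(1/\Delta))$ of the optimal regret, where $\Delta$ is the gap between the two best arms, and conjectured that this loss is unavoidable. We show that no loss is necessary. We give a single algorithm with $O(1)$ words of memory that $(i)$ has regret $O(\sum_i \log T/\Delta_i)$, where $\Delta_i$ are the gaps of the other arms to the best one; $(ii)$ has regret $O(\sqrt{KT})$ on every instance; and $(iii)$ attains the asymptotic lower bound of Lai and Robbins for Bernoulli rewards, including the constant. The algorithm adapts the threshold process that Disser et al.\ introduced for hiring secretaries over time: single searches are allowed to fail, and a drift along a geometric ladder of scales repairs the damage.
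\end{abstract}

\keywords{online algorithm, multi-armed bandit, bounded memory, regret, Markov chain}

\maketitle

\section{Introduction}

Sequential allocation deals with the question of how to spread a limited number of trials over alternatives of unknown quality. Its basic model is the stochastic multi-armed bandit (cf.~Robbins~\cite{robbins52}). In each of $T$ rounds, a player pulls one of $K$ arms and receives a random reward. The player's \emph{regret} is the expected loss compared to always pulling the arm with the highest mean. Let $\Delta_i$ be the gap between the highest mean and the mean of arm~$i$, and let $H$ be the sum of $1/\Delta_i$ over all arms except the best one. Three guarantees are classical. A regret of $O(H\log T)$ is achievable (Auer et al.~\cite{ucb}). So is a regret of $O(\sqrt{KT})$ (Audibert and Bubeck~\cite{moss}), which is optimal in the worst case~\cite{exp3}. Finally, Lai and Robbins~\cite{lairobbins} determined the best possible coefficient of $\ln T$ on a fixed instance.

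The algorithms behind these results keep a record for every arm. To see what changes without such records, think of a firm that picks one out of very many contractors each day, and that remembers only its current favorite and a few numbers. A contractor can be dismissed quickly if the firm knows how good the best contractor is. This knowledge improves only gradually. Each improvement takes a new round of interviews, in which the firm meets all the poor candidates again, since it has forgotten them. If each round has to be correct with high probability, then each round costs as much as the whole task would cost with unlimited memory.

Liau, Song, Price, and Yang~\cite{liau} made this question precise by restricting the player to $O(1)$ words of memory. They obtained a regret of order
\[
\sum\nolimits_{i}\frac{1}{\Delta_i}\,\log\Bigl(\frac{2\Delta_i}{\Delta}\Bigr)\log T ,
\]
where $\Delta$ is the smallest of the gaps and the additional logarithm counts the rounds of interviews. With fewer rounds, they reduced the loss relative to $H\log T$ to a factor of $O(\log(1/\Delta)/\log\log(1/\Delta))$, and they conjectured that this cannot be improved in constant space. To our knowledge, no better gap-dependent bound has been obtained since.

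\subsection{Results and Outline}

We disprove the conjecture and show that constant memory suffices for all three classical guarantees at once. Our main result, Theorem~\ref{thm:main}, is an algorithm with $O(1)$ words of memory whose regret is
\[
O\bigl(\min\bigl\{H\log T,\ \sqrt{KT}\bigr\}\bigr)
\]
for all $T\ge K$, and which matches the Lai--Robbins bound as $T\to\infty$. The algorithm scans the arms in a fixed order $O(\log T/\log\log T)$ times and holds only two of them at any time. As in~\cite{liau}, the gap-dependent statements concern instances with a unique best arm.

The main idea comes from the work of Disser et al.~\cite{disser} on hiring secretaries over time. Their algorithm keeps an applicant under contract while it searches for a replacement who beats a threshold. The thresholds form a geometric ladder, and each search is so short that it fails with constant probability. A failure costs only one rung, and the resulting Markov chain drifts in the right direction. Long setbacks are therefore exponentially unlikely, although no single search is reliable.

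We apply this principle to arms. In \S~\ref{sec:pass}, we describe a single search, called a \emph{pass}, which compares all arms with a threshold obtained by sampling the current favorite. A pass may overlook the best arm with a probability that is far too large for a union bound. In return, an inferior arm costs only $O(\log\log T/\Delta_i)$ per pass.

In \S~\ref{sec:ladder}, we run passes along a ladder of accuracies. Unlike in the hiring problem, a failure cannot be observed. It shows up in the analysis as a lag between the quality of the favorite and the current rung, and it is this lag that has a drift. We also let the ratio between rungs grow slowly, so that $O(\log T/\log\log T)$ passes suffice. This yields a regret of $O(H\log T)$.

In \S~\ref{sec:worst}, we add a budget that enforces a regret of $O(\sqrt{KT})$ without harming the first bound. In \S~\ref{sec:constant}, we obtain the optimal leading constant and discuss unknown horizons. The analysis of the Markov chain is deferred to \S~\ref{sec:markov}.

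\subsection{Related Work}

Bandits with finite memory go back to Robbins~\cite{robbins56} and Cover and Hellman~\cite{coverhellman}, who studied the long-run average reward with two arms. The work closest to ours is that of Liau et al.~\cite{liau}. From it we take the plan of refining an estimate of the best mean in repeated scans. Chaudhuri and Kalyanakrishnan~\cite{ck} bounded the regret of a player who keeps statistics for a limited number of arms.

In streaming bandits, the number of passes over the arms is limited as well. Agarwal, Khanna, and Patil~\cite{akp} and He, Ye, and Zhang~\cite{hyz} determined the trade-off between passes and worst-case regret up to logarithmic factors. In particular, $O(\log\log T)$ passes with a constant number of stored arms give a regret of $\sqrt{KT}$ times a polylogarithmic factor. Their lower bounds become void for the number of passes that we use. Assadi and Wang~\cite{assadiwang} and Jin et al.~\cite{jin} showed how to find a good arm in one pass with constant memory. Our trials follow their idea of testing a challenger in blocks of increasing length and dropping it at the first defeat.

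With unlimited memory, algorithms that are both worst-case and asymptotically optimal were given by M\'enard and Garivier~\cite{menard} and Lattimore~\cite{lattimore}. We measure confidence relative to the scale $\sqrt{K/T}$ as in~\cite{moss}, and we use iterated-logarithm confidence levels as in Jamieson et al.~\cite{lilucb}. The preprocessing in \S~\ref{sec:constant} is a version of the double explore-then-commit strategy of Jin, Xu, Xiao, and Gu~\cite{detc}.

The hiring problem of~\cite{disser} was studied further by Chi and Perez-Salazar~\cite{chi}. Memory constraints in secretary problems were considered by Qiao and Zhang~\cite{qiaozhang}. An earlier use of a biased walk in place of a union bound is the noisy search of Feige et al.~\cite{feige}.

\section{Preliminaries}\label{sec:prelim}

There are $K\ge2$ arms, and the horizon $T\ge K$ is known. Every pull of arm $i$ returns an independent reward in $\{0,1\}$ with unknown mean $\mu_i$. Rewards in $[0,1]$ reduce to this case by replacing a reward $z$ with a coin of bias $z$. We fix an arm $i^*$ of highest mean $\mu^*$ and set
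\[
\Delta_i=\mu^*-\mu_i,\qquad H=\sum_{i\ne i^*}\frac1{\Delta_i},\qquad \Reg_T=\E\Bigl[\sum_{t=1}^T\Delta_{I_t}\Bigr],
\]
where $I_t$ is the arm pulled in round $t$, and $H=\infty$ if the best arm is not unique. We say that a pull of arm $i$ causes regret $\Delta_i$. A \emph{word} has $O(\log T)$ bits. We write $\log$ for the binary logarithm and $\|X\|_4=\E[|X|^4]^{1/4}$. Unless we say otherwise, all hidden constants are absolute.

Averages are always taken over fresh pulls. By Hoeffding's inequality~\cite{hoeffding}, conditioned on the past, the average of $n$ pulls deviates from its mean by at least $z$ in a given direction with probability at most $e^{-2nz^2}$.

Let $\lambda\le 1$ be the smallest power of two with $\lambda\ge\sqrt{K/T}$. Then both $K/\lambda$ and $T\lambda$ are $\Theta(\sqrt{KT})$. Let $Y=\log(1/\lambda)$. For integers $x\le y\le Y$, define
\[
\eta_y=2^y\lambda,\qquad \ell(x,y)=16\bigl\lceil\log(\max\{|x|,|y|\}+2)\bigr\rceil,\qquad m(x,y)=\frac{\ell(x,y)}{\eta_y^2}.
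\]
We abbreviate $\ell_x=\ell(x,x)$ and $m_x=m(x,x)$. Note that $\ell(x,y)\ge\ell_x\ge16$. As $\ell(x,y)$ and $\ell(x,y+1)$ differ by a factor of at most two, we have
\begin{equation}\label{eq:geometric}
2\,m(x,y+1)\le m(x,y)\le 8\,m(x,y+1).
\end{equation}
The rungs of our ladder are the \emph{levels}
\[
x_0=Y,\qquad x_r=x_{r-1}-\bigl\lceil\tfrac18\log(|x_{r-1}|+2)\bigr\rceil\quad(r=1,\dots,P),
\]
where $P$ is the first index with $\eta_{x_P}\le T^{-1/2}$. Since $\lambda>T^{-1/2}$, we have $x_P<0$. Let $\Lambda_x=3(|x|+2)^{1/8}$, and let $\ell_{\max}$ and $\Lambda_{\max}$ be the largest values of $\ell(x,y)$ and $\Lambda_x$ for $x_P\le x\le y\le Y$.

\begin{lemma}\label{lem:levels}
The levels have the following properties.
\begin{enumerate}
\item[(i)] One level equals $0$, and $\eta_{x_{r-1}}\le\Lambda_{x_r}\eta_{x_r}$ for all $r\ge 1$.
\item[(ii)] $x_r>-1-\frac12\log K$ for all $r<P$.
\item[(iii)] $P=O(\log T/\log(1+\log T))$, and both $P\ell_{\max}$ and $\ell_{\max}\Lambda_{\max}^4$ are $O(\log T)$.
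\end{enumerate}
\end{lemma}

\begin{proof}
The step from a level $x\ge1$ has length at most $\min\{x,(x+2)/2\}$. Thus level $0$ is not skipped, and $|x_{r-1}|+2\le2(|x_r|+2)$ for all $r$. It follows that $\eta_{x_{r-1}}/\eta_{x_r}\le 2(|x_{r-1}|+2)^{1/8}\le\Lambda_{x_r}$, which proves (i). For $r<P$ we have $2^{-x_r}<\lambda\sqrt T<2\sqrt K$, which is (ii).

Let $Z=2+\max\{Y,|x_P|\}$, so that $Z=O(\log T)$ by (ii). At most $2\sqrt Z+1$ levels satisfy $|x|\le\sqrt Z$, and the step from any other level has length at least $\frac1{16}\log Z$. Hence $P=O(Z/\log Z)$. Together with $\ell_{\max}=O(\log Z)$ and $\Lambda_{\max}^4=O(\sqrt Z)$, this gives (iii).
\end{proof}

\section{A Single Pass}\label{sec:pass}

A pass at level $x$ receives an arm $c$, the \emph{incumbent}, and tries to return an arm whose gap is of order $\eps=\eta_x$ (cf.~Algorithm~\ref{alg:pass}). It first samples the incumbent to obtain a threshold $v$. Then each arm goes through a \emph{screening} with decreasing tolerances $\eta_y$, which removes poor arms early. An arm that survives is given a \emph{trial}, and it is \emph{hired} if it beats the threshold by a margin in every block of the trial. Later trials have more blocks, which keeps the total error of all hiring decisions small.

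\begin{algorithm}[tb]
\caption{$\textsc{Pass}(x,c)$.}\label{alg:pass}
$\eps\gets\eta_x$; $k\gets0$\;
$v\gets$ average of $m_x$ pulls of arm $c$ \tcp*[r]{threshold}
\For{$i\gets1,\dots,K$}{
  \For(\tcp*[f]{screening}){$y\gets Y,Y-1,\dots,x$}{
    $b\gets$ average of $m(x,y)$ pulls of arm $i$\;
    \lIf{$b<v-\eta_y$}{reject $i$ and go to the next arm}
  }
  $k\gets k+1$\;
  \For(\tcp*[f]{$k$-th trial}){$j\gets0,\dots,\lceil\log_8k\rceil$}{
    $b\gets$ average of $8^jm_x$ pulls of arm $i$\;
    \lIf{$b<v+(1+2^{-j})\eps$}{reject $i$ and go to the next arm}
  }
  $c\gets i$; $v\gets b$ \tcp*[r]{hire arm $i$}
}
\Return{$c$}\;
\end{algorithm}

In the analysis, $c$ and $v_0$ denote the initial incumbent and threshold, and $c'$ denotes the returned arm. Let
\[
D=\eps+\Delta_c+|v_0-\mu_c| .
\]
This quantity is determined before the first screening. Let $\Xi$ be the maximum of $|v_0-\mu_c|/\eps$ and of the values $|b-\mu_i|/\eps$ over all trials that reach their last block $j=\lceil\log_8k\rceil$, where $b$ is the average of that block.

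\begin{lemma}\label{lem:threshold}
Throughout the pass, $v$ is non-decreasing, at least $\mu^*-D$, and within $\Xi\eps$ of the mean of the current incumbent. At most $D/\eps+\Xi$ arms are hired. Moreover, $\E[\Xi^4\mid c]=O(1)$.
\end{lemma}

\begin{proof}
The threshold starts at $v_0\ge\mu^*-D$, and every hire raises it by at least $\eps$. It is within $\Xi\eps$ of the incumbent's mean by the definition of $\Xi$, so it never exceeds $\mu^*+\Xi\eps$. This proves the first two sentences. The last block of the $k$-th trial has at least $km_x\ge k/\eps^2$ pulls. For $z\ge1$, we obtain
\[
\Prb[\Xi>z\mid c]\le2e^{-2z^2}+\sum\nolimits_{k\ge1}2e^{-2kz^2}\le5e^{-2z^2},
\]
which bounds the fourth moment.
\end{proof}

The margin $(1+2^{-j})\eps$ shrinks in the course of a trial. As a result, a trial that lasts long is likely to end with a hire.

\begin{lemma}\label{lem:trial}
Suppose that the $k$-th trial is given to arm $i$, and condition on the past. Let $p$ be the probability that $i$ is hired. Then the expected number of pulls in the trial is $O((1+kp)m_x)$. If $\mu_i\le v$, it is $O(m_x)$.
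\end{lemma}

\begin{proof}
Let $h_j=v+(1+\frac34 2^{-j})\eps$ be the midpoint between the bars of blocks $j$ and $j+1$, and let
\[
\pi_j=\exp\bigl(-2\cdot8^jm_x(2^{-j-2}\eps)^2\bigr)=\exp(-2^j\ell_x/8)\le\exp(-2^{j+1}).
\]
Let $j^*$ be the least $j\ge0$ with $\mu_i\ge h_j$, or $\infty$ if there is none. For $j<j^*$, the mean $\mu_i$ lies at least $2^{-j-2}\eps$ below the bar of block $j$, so this block is passed with probability at most $\pi_j$. The expected number of pulls in the blocks $j\le j^*$ is therefore at most $m_x(1+\sum_{j\ge1}8^j\pi_{j-1})=O(m_x)$. If $\mu_i\le v$, then $j^*=\infty$ and we are done.

For $j>j^*$, the mean lies at least $2^{-j-2}\eps$ above the bar of block $j$, so this block is failed with probability at most $\pi_j$. Since $\sum_j\pi_j\le1/2$, an arm that reaches block $j^*+1$ is hired with probability at least $1/2$. Thus, this block is reached with probability at most $2p$. The claim follows, as the entire trial has at most $10km_x$ pulls.
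\end{proof}

We call arm $i$ \emph{far} in this pass if $\Delta_i>4D$, and \emph{near} otherwise. The arm $c$ is near. For a far arm, let $y_i$ be the integer with $\Delta_i/8<\eta_{y_i}\le\Delta_i/4$. Then $y_i\ge x$, because $\eps\le D$. The pulls of a far arm in the screening blocks $y\ge y_i$ are \emph{regular}, and its other pulls are \emph{irregular}.

\begin{lemma}\label{lem:far}
Let arm $i$ be far, and condition on the past at the start of its turn.
\begin{enumerate}
\item[(i)] Its regular pulls cause regret $O(\ell(x,y_i)/\Delta_i)$.
\item[(ii)] Its irregular pulls cause expected regret $O((|x|+2)^{-2}/\Delta_i)$.
\item[(iii)] It is given a trial with probability at most $\exp(-\Delta_i^2/\eps^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:geometric}, there are at most $2m(x,y_i)\le128\,\ell(x,y_i)/\Delta_i^2$ regular pulls, which gives (i).

By Lemma~\ref{lem:threshold}, we have $v-\mu_i\ge\frac34\Delta_i$. To pass a screening block $y\le y_i$, the average must therefore exceed $\mu_i$ by at least $\Delta_i/2$. This has probability at most $e^{-w_y/2}$, where $w_y=m(x,y)\Delta_i^2$. The case $y=x$ gives (iii).

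Every irregular screening block, and also the trial, directly follows a passed block $y$ with $x\le y\le y_i$. By~\eqref{eq:geometric} and Lemma~\ref{lem:trial}, its expected length is then $O(m(x,y))$. Since $w_y\ge16\cdot4^{y_i-y}\ell_x$, the expected irregular regret is at most a constant times
\[
\frac1{\Delta_i}\sum_{y=x}^{y_i}w_ye^{-w_y/2}=O\Bigl(\frac1{\Delta_i}\sum_{y=x}^{y_i}e^{-w_y/4}\Bigr)=O\Bigl(\frac{e^{-4\ell_x}}{\Delta_i}\Bigr).
\]
This proves (ii), as $e^{-4\ell_x}\le(|x|+2)^{-2}$.
\end{proof}

\section{Gap-Dependent Regret}\label{sec:ladder}

Our first algorithm starts with $c_0=1$ and computes $c_r=\textsc{Pass}(x_r,c_{r-1})$ for $r=1,2,\dots$ until the time is over. We call it the \emph{ladder}. Pass $P$ begins with $m_{x_P}\ge T$ pulls of the incumbent, so the horizon ends before any screening of that pass. For the analysis, we let all $P$ passes run to completion and call this the \emph{free run}. The actual pulls form an initial segment of the free run.

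The incumbents $c_0,c_1,\dots,c_P$ form a Markov chain. A pass that overlooks the best arm may leave the chain one more level behind, and a successful pass lets it catch up. The following lemma, which we prove in \S~\ref{sec:markov}, states that the lag remains bounded.

\begin{lemma}\label{lem:chain}
In the free run, $\|\Delta_{c_r}\|_4=O(\eta_{x_r})$ for all $r\in\{0,\dots,P\}$.
\end{lemma}

Together with Lemmas~\ref{lem:levels}(i) and~\ref{lem:threshold}, this shows that the pass at level $x$ satisfies
\begin{equation}\label{eq:D}
\|D\|_4=O(\Lambda_x\eta_x).
\end{equation}
We use this to bound the regret of the near arms. Define
\[
\Gamma_x(z)=\frac{\ell_x\Lambda_x^2}{\eta_x}\,\min\Bigl\{1,\Bigl(\frac{\Lambda_x\eta_x}{z}\Bigr)^{2}\Bigr\},
\]
where the minimum equals $1$ for $z=0$.

\begin{lemma}\label{lem:near}
In the pass at level $x$, the pulls of near arms, including the initial pulls of the incumbent, cause expected regret $O(\sum_{i\ne i^*}\Gamma_x(\Delta_i))$.
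\end{lemma}

\begin{proof}
Write $\eps=\eta_x$ and $\Lambda=\Lambda_x$. An arm is pulled at most $3m_x$ times outside of its trial. By Lemma~\ref{lem:trial}, the regret in question is at most a constant times
\begin{equation}\label{eq:near}
m_x\sum_{i\ne i^*}\Delta_i\,\Prb[4D\ge\Delta_i]\;+\;m_x\,\E\Bigl[\sum_{i\ne i^*\text{ near and hired}}\Delta_ik_i\Bigr],
\end{equation}
where $k_i$ is the number of the trial of arm $i$. By~\eqref{eq:D} and Markov's inequality for the first and third moments, $\Delta_i\Prb[4D\ge\Delta_i]=O(\Lambda\eps\min\{1,(\Lambda\eps/\Delta_i)^2\})$. As $m_x=\ell_x/\eps^2$, the first term of~\eqref{eq:near} obeys the claimed bound.

For the second term, let $A_i$ be the event that arm $i$ is given a trial, and let $k'=\sum_{i\ne i^*}\one_{A_i}$. Every summand satisfies $\Delta_i\le4D$ and $k_i\le k'+1\le2k'$. By Lemma~\ref{lem:threshold}, there are at most $D/\eps+\Xi$ summands. H\"older's inequality and~\eqref{eq:D} bound the second term by
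\[
\frac{8\ell_x}{\eps}\sum_{i\ne i^*}\E\Bigl[\frac D\eps\Bigl(\frac D\eps+\Xi\Bigr)\one_{A_i}\Bigr]
=O\Bigl(\frac{\ell_x\Lambda^2}{\eps}\sum_{i\ne i^*}\Prb[A_i]^{1/2}\Bigr).
\]
Finally, for $\Delta_i>0$, Lemma~\ref{lem:far}(iii) and~\eqref{eq:D} give
\[
\Prb[A_i]\le\Prb[4D\ge\Delta_i]+e^{-\Delta_i^2/\eps^2}=O\bigl((\Lambda\eps/\Delta_i)^4\bigr),
\]
which completes the proof.
\end{proof}

We can now answer the question of Liau et al.

\begin{theorem}\label{thm:gap}
The ladder uses $O(1)$ words, and the expected regret of its free run is $O(H\log T)$.
\end{theorem}

\begin{proof}
The algorithm stores the level, the incumbent, the threshold, a constant number of counters, and the sum of the current block. Each of these is a ratio of integers of size polynomial in $T$.

Assume $H<\infty$ and fix $i\ne i^*$. By Lemma~\ref{lem:far}, the passes in which $i$ is far contribute $O(P\ell_{\max}/\Delta_i)$ in total. In Lemma~\ref{lem:near}, the terms that belong to arm $i$ add up to
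\[
\sum_{r=1}^P\Gamma_{x_r}(\Delta_i)\le\ell_{\max}\Lambda_{\max}^4\sum_{x\le Y}\min\Bigl\{\frac1{\eta_x},\frac{\eta_x}{\Delta_i^2}\Bigr\}=O\Bigl(\frac{\ell_{\max}\Lambda_{\max}^4}{\Delta_i}\Bigr).
\]
By Lemma~\ref{lem:levels}(iii), both contributions are $O(\log T/\Delta_i)$.
\end{proof}

\section{Worst-Case Regret}\label{sec:worst}

For a worst-case guarantee alone, it suffices to stop early. The \emph{short ladder} performs the passes at the levels $x_r\ge0$ and then pulls the incumbent until the time is over.

\begin{lemma}\label{lem:short}
The passes at non-negative levels cause expected regret $O(\sqrt{KT})$. The same holds for the short ladder when it is run for at most $T$ rounds.
\end{lemma}

\begin{proof}
For every arm, $\sum_{x\ge0}\Gamma_x(\Delta_i)\le\sum_{x\ge0}\ell_x\Lambda_x^22^{-x}/\lambda=O(1/\lambda)$. Arm $i$ can be far at a level $x\ge0$ only if $x\le y_i$. By Lemma~\ref{lem:far} and $\Delta_i\ge2^{y_i}\lambda$, these passes contribute $O((y_i+1)\log(y_i+2)2^{-y_i}/\lambda)=O(1/\lambda)$. Thus the passes cost $O(K/\lambda)$ in total. By Lemmas~\ref{lem:levels}(i) and~\ref{lem:chain}, the final incumbent has expected gap $O(\lambda)$, so the remaining rounds cost $O(T\lambda)$.
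\end{proof}

The passes at negative levels are needed for the gap-dependent bound, but they may spend too much on screening the same poor arms. Algorithm~\ref{alg:budget} keeps an estimate $M$ of this expense and falls back on the short ladder when $M$ exceeds $B=\beta K/\lambda$. Here $\beta$ is an absolute constant that we fix in the next proof.

\begin{algorithm}[tb]
\caption{An algorithm with regret $O(\min\{H\log T,\sqrt{KT}\})$.}\label{alg:budget}
$c\gets1$; $M\gets0$\;
\For{$r\gets1,2,\dots$}{
  $c\gets\textsc{Pass}(x_r,c)$, with the following additions if $x_r<0$:\;
  \Indp
  after each pull in a screening block $y\ge0$, set $M\gets M+\eta_y$\;
  as soon as $M>B$, abort and run the short ladder from scratch\;
  \Indm
}
\end{algorithm}

\begin{lemma}\label{lem:abort}
If $\beta$ is large enough, Algorithm~\ref{alg:budget} aborts with probability $O(H\log T/\sqrt{KT})$.
\end{lemma}

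\begin{proof}
Assume $H<\infty$, and consider the contributions to $M$ in the passes $r<P$ of the free run. At a level $x<0$, the arm $i^*$ contributes at most $\sum_{y\ge0}\ell(x,y)/\eta_y=O(\log(|x|+2)/\lambda)$. By Lemma~\ref{lem:levels}(ii), its total contribution is always $O(K/\lambda)$. We choose $\beta$ such that it is at most $B/2$.

Now fix $i\ne i^*$ and a level $x<0$. If $i$ is near, it contributes at most $2\ell_{\max}/\lambda$. By~\eqref{eq:D} and $\Lambda_x\eta_x=O(\lambda)$, it is near with probability $O(\lambda/\Delta_i)$. If $i$ is far, its regular pulls contribute at most $2\ell_{\max}/\eta_{y_i}\le16\ell_{\max}/\Delta_i$. Each irregular pull contributes at most $\Delta_i$, and hence all of them contribute $O(1/\Delta_i)$ in expectation by Lemma~\ref{lem:far}(ii).

Thus, the arms $i\ne i^*$ contribute $O(P\ell_{\max}H)=O(H\log T)$ in expectation. An abort requires this contribution to exceed $B/2=\Theta(\sqrt{KT})$, and the claim follows from Markov's inequality.
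\end{proof}

\begin{theorem}\label{thm:both}
Algorithm~\ref{alg:budget} uses $O(1)$ words and has regret $O(\min\{H\log T,\sqrt{KT}\})$.
\end{theorem}

\begin{proof}
The counter $M$ needs $O(1)$ further words. Until it aborts, the algorithm follows the free run, which costs $O(H\log T)$ by Theorem~\ref{thm:gap}. Conditioned on an abort, the remaining rounds cost $O(\sqrt{KT})$ by Lemma~\ref{lem:short}. With Lemma~\ref{lem:abort}, this gives the first bound.

For the second bound, by Lemma~\ref{lem:short}, we only have to consider the pulls at negative levels before the abort and within the horizon. Each of them belongs to one of four groups.
\begin{enumerate}
\item[(a)] Pulls of arms with $\Delta_i\le8\lambda$. They cost at most $8\lambda T$.
\item[(b)] Pulls of near arms. In a given pass they cost at most $4DT$. By~\eqref{eq:D}, their expected cost is $O(T\sum_{x<0}\Lambda_x\eta_x)=O(T\lambda)$.
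\item[(c)] Regular pulls of far arms with $\Delta_i>8\lambda$. Such a pull lies in a block $y$ with $8\eta_y>\Delta_i$. Hence $y\ge0$, and the pull raises $M$ by more than $\Delta_i/8$. These pulls cost at most $8(B+1)$.
\item[(d)] Irregular pulls of far arms with $\Delta_i>8\lambda$. By Lemma~\ref{lem:far}(ii), their expected cost is $O(\sum_{x<0}(|x|+2)^{-2}K/\lambda)=O(K/\lambda)$.
\end{enumerate}
All four bounds are $O(\sqrt{KT})$, as claimed.
\end{proof}

\section{The Leading Constant}\label{sec:constant}

Let $\kl(a,b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$. Lai and Robbins~\cite{lairobbins} showed that an algorithm whose regret is $o(T^\alpha)$ for all Bernoulli instances and all $\alpha>0$ satisfies $\liminf_T\Reg_T/\ln T\ge\sum_{i:\Delta_i>0}\Delta_i/\kl(\mu_i,\mu^*)$. To match this bound, we first try to certify the best arm directly.

If $K>\ln T$, our final algorithm is Algorithm~\ref{alg:budget}. Otherwise, let $q=\lceil(\ln T)^{1/8}\rceil$ and $L=\ln(Tq^{10})$, and proceed as follows.
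\begin{enumerate}
\item[1.] Pull every arm $q^4$ times, and let $c$ be an arm with the highest average.
\item[2.] Pull arm $c$ another $q^{10}$ times, and let $w$ be the average minus $1/q$.
\item[3.] Pull each arm $i\ne c$ at most $q^{10}$ times. Stop and call the arm \emph{excluded} as soon as the average $a_n$ of its $n$ pulls in this step satisfies $a_n<w$ and $n\,\kl(a_n,w)\ge L$.\footnote{It suffices to evaluate this expression up to an additive error of one, which takes $O(1)$ words. Raising $L$ by one to compensate affects none of the estimates below.}
\item[4.] If all arms $i\ne c$ are excluded, pull $c$ until the end. Otherwise, run Algorithm~\ref{alg:budget} for the remaining rounds.
\end{enumerate}

\begin{lemma}\label{lem:certify}
Let $K\le\ln T$. Steps 1--3 cause expected regret $O(\min\{H\log T,\sqrt T\})$. Committing to $c$ in Step~4 causes expected regret at most $2$.
\end{lemma}

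\begin{proof}
We have $\Prb[w>\mu^*]\le e^{-2q^8}\le T^{-2}$. If $w\le\mu^*$ and $c\ne i^*$, the Chernoff bound~\cite{hoeffding} shows that $i^*$ meets the condition of Step~3 for a given $n$ with probability at most $e^{-L}$. So the algorithm commits to an arm $c\ne i^*$ with probability at most $T^{-2}+q^{10}e^{-L}\le2/T$. This proves the second claim.

Steps 1--3 make at most $2Kq^{10}=O(\sqrt T)$ pulls. It remains to show that an arm with $\Delta_i>0$ is pulled $O(\log T/\Delta_i^2)$ times in expectation. This is clear for Step~1. If $\Delta_i\le8/q$, it also holds for Steps 2 and~3, because $q^{10}\le64q^8/\Delta_i^2$.

Let $\Delta_i>8/q$, and consider the event that $\Delta_c\le2/q$ and $w\ge\mu_c-2/q$. Its complement has probability at most $Ke^{-2q^2}+e^{-2q^8}=O(q^{-10})$, since $K\le q^8$, and therefore accounts for $O(1)$ pulls in expectation. On the event itself, $i\ne c$ and $w\ge\mu_i+\Delta_i/2$. Let $n=\lceil8L/\Delta_i^2\rceil$. Except with probability $e^{-L}$, we have $a_n\le\mu_i+\Delta_i/4$. In this case $\kl(a_n,w)\ge\Delta_i^2/8$ by Pinsker's inequality, and the arm is pulled at most $n$ times. As $L=O(\log T)$ and $q^{10}e^{-L}\le1$, the claim follows.
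\end{proof}

This leads to our main result.

\begin{theorem}\label{thm:main}
There is an algorithm with $O(1)$ words of memory such that
\[
\Reg_T=O\bigl(\min\bigl\{H\log T,\ \sqrt{KT}\bigr\}\bigr)
\]
for all instances and all $T\ge K$, and such that, for every fixed instance with a unique best arm,
\[
\limsup_{T\to\infty}\frac{\Reg_T}{\ln T}\le\sum_{i\ne i^*}\frac{\Delta_i}{\kl(\mu_i,\mu^*)} .
\]
\end{theorem}

\begin{proof}
Steps 1--3 treat the arms one after another and need $O(1)$ words. The first bound follows from Theorem~\ref{thm:both} and Lemma~\ref{lem:certify}, using $H\ge1$.

For the second bound, fix the instance and $0<\zeta<\min_{i\ne i^*}\Delta_i/2$. Hidden constants may now depend on both. Let $n_i=\lceil L/\kl(\mu_i+\zeta,\mu^*-\zeta)\rceil$. For large $T$, we have $K\le\ln T$ and $n_i\le q^{10}$. Let $G$ be the event that $c=i^*$, that $w\ge\mu^*-\zeta$, and that $a_{n_i}\le\mu_i+\zeta$ for all $i\ne i^*$. Here we may imagine that all rewards for Step~3 are drawn in advance. By Hoeffding's inequality, $G$ fails with probability $\exp(-\Omega(q^4))$.

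On $G$, every arm $i\ne i^*$ is excluded after at most $n_i$ pulls, and the algorithm commits to $i^*$. Outside of $G$, Steps 1--3 cost $O(q^{10})$ and a run of Algorithm~\ref{alg:budget} costs $O(\log T)$ in expectation. Both terms vanish when multiplied by the probability that $G$ fails. A wrong commitment adds at most $2$ by Lemma~\ref{lem:certify}. Hence
\[
\Reg_T\le\sum\nolimits_{i\ne i^*}\Delta_i(q^4+n_i)+O(1).
\]
Since $q^4=o(\ln T)$ and $L/\ln T\to1$, the claim follows by letting $T\to\infty$ and then $\zeta\to0$.
\end{proof}

Each of the two finite-time bounds carries over to an unknown horizon by restarting.

\begin{corollary}
Without knowledge of $T$, there is an algorithm with $O(1)$ words and regret $O(H\log T)$ for all $T\ge K$, and there is one with regret $O(\sqrt{KT})$ for all $T\ge K$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:budget} for horizons $T_0,T_1,\dots$ in turn. For $T_j=K^{2^j}$, the horizons started by time $T$ are at most $T^2$ and satisfy $\sum_j\log T_j\le4\log T$. For $T_j=2^jK$, they satisfy $\sum_j\sqrt{T_j}=O(\sqrt T)$.
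\end{proof}

\section{Analysis of the Markov Chain}\label{sec:markov}

It remains to prove Lemma~\ref{lem:chain}. We first describe a single transition. We say that a pass \emph{misses} if the threshold satisfies $v\le\mu^*-3\eps$ at the start of the turn of $i^*$, and $i^*$ is rejected nevertheless.

\begin{lemma}\label{lem:transition}
For every incumbent $c$, a pass at level $x$ misses with probability at most $\delta_x=4(|x|+2)^{-31}$, and the returned arm satisfies
\[
\Delta_{c'}\le(3+2\Xi)\eps+\one_{\mathrm{miss}}\,\Delta_c .
\]
\end{lemma}

\begin{proof}
Let $a=|x|+2$, and condition on a past with $v\le\mu^*-3\eps$. The arm $i^*$ fails screening block $y$ with probability at most $e^{-2\ell(x,y)}\le\max\{a,|y|+2\}^{-32}$. The sum of these terms over all integers $y$ is at most $3a^{-31}$. The bar in block $j$ of the trial is at most $\mu^*-\eps$, so this block is failed with probability at most $\exp(-2\cdot8^j\ell_x)$. These terms add up to at most $a^{-31}$. This proves the first claim.

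Let $v'$ be the final threshold. By Lemma~\ref{lem:threshold}, we have $\mu_{c'}\ge v'-\Xi\eps$ and $v'\ge v_0\ge\mu_c-\Xi\eps$. Hence $\Delta_{c'}\le\Delta_c+2\Xi\eps$ always holds. If the pass does not miss, then either the threshold already exceeds $\mu^*-3\eps$ at the turn of $i^*$, or $i^*$ is hired and the threshold becomes at least $\mu^*-\Xi\eps$. In both cases $v'\ge\mu^*-(3+\Xi)\eps$, and thus $\Delta_{c'}\le(3+2\Xi)\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Let $X_r=\Delta_{c_r}/\eta_{x_r}$ measure the lag after pass $r$. Then $X_0\le1$, because $\eta_{x_0}=1$. With $x=x_r$, Lemmas~\ref{lem:transition} and~\ref{lem:levels}(i) give
\[
X_r\le3+2\Xi+\one_{\mathrm{miss}}\,\Lambda_xX_{r-1}.
\]
The bound on the probability of a miss holds conditioned on $c_{r-1}$, which determines $X_{r-1}$. By Lemma~\ref{lem:threshold}, there is an absolute constant $C\ge1$ with
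\[
\|X_r\|_4\le C+\delta_x^{1/4}\Lambda_x\|X_{r-1}\|_4 .
\]
Since $\delta_x^{1/4}\Lambda_x=3\sqrt2\,(|x|+2)^{-61/8}\le1/2$, induction yields $\|X_r\|_4\le2C$ for all~$r$.
\end{proof}

\section{Conclusion}

We showed that a stochastic bandit can be played with optimal regret using a constant number of words, in the gap-dependent, the worst-case, and the asymptotic sense. The reason is the same as in the hiring problem of Disser et al.: a search along a geometric ladder does not have to be reliable on any single rung, as long as falling behind is unlikely enough to outweigh its cost.

Our gap-dependent bounds are void if several arms are optimal, and we obtain the three guarantees simultaneously only for a known horizon. We leave open whether these restrictions can be lifted. It would also be interesting to know whether $\log T/\log\log T$ passes are necessary for regret $O(H\log T)$ in constant space.

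\end{document}
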